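\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\kf}{\kappa^{2}_{(5)}}

\begin{document}

\title{Late-time attractors of a two-brane system with a free radion and gravitational waves in a vacuum bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two branes bounding a five-dimensional vacuum bulk, with a massive scalar field on the hidden brane and dust and radiation on the visible one. P\'erez et al.\ analyzed this scalar field for isotropic branes and a negligible radion. We classify the late-time behavior in the full nonlinear theory, with a free radion, diagonal Bianchi I branes, and bulk gravitational waves of any amplitude. Every expanding solution exists forever and tends to one of two states. In the first, $H^2$ is linear in the total density of the two branes. In the second, each brane obeys $H=\kf\rho/6$, with no negative energy. The difference between the anisotropies of the two branes tends to zero in the first state, and its norm tends to at least $\pi\sqrt{2/3}$ in the second. This constant is sharp, and each state attracts an open set of data.
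\end{abstract}

\section{Introduction.}

In models inspired by M-theory, matter is confined to two branes at the ends of an orbifold, and gravity propagates in the bulk between them \cite{HW,RS}. The Hubble parameter of such a brane contains a term linear in its energy density, together with a contribution from the Weyl curvature of the bulk \cite{BDL,BDEL}.

P\'erez, Garc\'ia-Aspeitia, Ure\~na-L\'opez and Cordero \cite{source} placed scalar field dark matter (SFDM) with a quadratic potential on the hidden brane. They took isotropic branes, no Weyl term, and a fixed separation much smaller than the Hubble radius. Both branes then obey $H=\kf\rho_0/6$, and a planar dynamical system displays kinetic, inflationary and oscillatory epochs. The visible brane must, however, carry the density $-\rho_0$ and the pressure $-p_0$, which are those of a ghost field. Such constraints arise when the radion is fixed without a stabilizing force \cite{CGRT}.

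For isotropic branes the nonlinear radion equation is an ordinary differential equation \cite{radion,VD}. Its low-energy limit is studied in \cite{JKS}, and recent work on scalar fields in brane cosmology includes \cite{BCDR,LKM}. Without isotropy, the branes exchange gravitational waves and the equations on a brane do not close. One usually closes them by an assumption on the Weyl tensor \cite{MSS,SVF}, or uses special exact bulks that dictate the brane matter \cite{FLSZ}. For the related polarized Gowdy space-times the future behavior is known for all data \cite{Jurke}, but these have neither matter nor moving boundaries.

In this paper we remove the restrictions on the radion, the Weyl term and isotropy, and we put ordinary matter on the visible brane. We ask which end states are possible, and whether the expansion law of \cite{source} is among them. Theorem~\ref{main} answers both questions with no assumption on the size of the data. Its proof rests on a Lyapunov function that couples the waves to the motion of the branes. To our knowledge the classification, its threshold and this function are new. We set $c=\hbar=1$, and $C$ denotes positive constants that may depend on the solution.

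\section{Two anisotropic branes in a 5D vacuum.}

We keep one copy of the $\mathbb Z_2$-symmetric bulk, with the visible brane ($b=c$) on the left and the hidden brane ($b=0$) on the right. The metric is
\begin{equation}
ds^2=-e^{2\Omega}dy_+dy_-+a^2\sum_{i=1}^3e^{2\beta_i}dx_i^2,\qquad \sum_i\beta_i=0 .
\end{equation}
All functions depend on the null coordinates $y_\pm$, which increase to the future, and $y_+$ increases to the right. We write $T=a^3$ and $|\beta|^2=\sum\beta_i^2$. Solutions are smooth up to the branes, and data are given on a compact spacelike segment joining them.

The hidden brane carries a field $\phi\not\equiv0$ of mass $m_\phi>0$,
\begin{equation}\label{KG}
\rho_0=\tfrac12\dot\phi^2+\tfrac12m_\phi^2\phi^2,\qquad \ddot\phi+3H_0\dot\phi+m_\phi^2\phi=0 .
\end{equation}
A dot refers to the proper time $t$ of the brane in question, and $H_b=\dot a/a$. The visible brane is either empty or contains dust and radiation,
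\begin{equation}\label{vis}
\rho_c=\rho_da^{-3}+\rho_ra^{-4},\qquad \rho_d>0,\quad\rho_r\ge0 .
\end{equation}
The vacuum Einstein equations, with $\Lambda_5=0$, give
\begin{equation}\label{bulk}
\partial_+\partial_-T=0,\quad \partial_+(T\partial_-\beta)+\partial_-(T\partial_+\beta)=0,\quad
\partial_\pm(e^{-2\Omega}\partial_\pm a)=-\tfrac13ae^{-2\Omega}|\partial_\pm\beta|^2 .
\end{equation}
If $\partial_\perp$ is the inward unit normal derivative, the junction conditions are
\begin{equation}\label{junc}
\partial_\perp\beta=0,\qquad \partial_\perp\ln a=-h_b,\qquad h_b\equiv\kf\rho_b/6 .
\end{equation}
The remaining Einstein equation follows from the Bianchi identity when $dT\neq0$. The remaining junction condition follows from energy conservation when $H_b\ne0$.

We first show that $T$ is a time function, adapting an argument known for Gowdy space-times \cite{Chrusciel}. Orient time so that $H_0\ge0$ initially. By (\ref{junc}), $\partial_\pm T$ has the sign of $H_0\pm h_0$ on the hidden brane and of $H_c\mp h_c$ on the visible one. By (\ref{bulk}), $\partial_\pm T$ depends only on $y_\pm$, and on a slice it satisfies $\partial_\pm^2T\le[\partial_\pm\ln(a^2e^{2\Omega})]\,\partial_\pm T$. Its positivity therefore propagates toward smaller $y_\pm$. Since $H_0+h_0>0$, we get $\partial_+T>0$ on the whole slice, and so $H_c>h_c\ge0$. This gives $\partial_-T>0$ on the whole slice, and so $H_0>h_0>0$. By continuity the same holds on every slice.

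We may thus use $T$ and its conjugate $X$ as coordinates, so that
\[
-e^{2\Omega}dy_+dy_-=n^2(-dT^2+dX^2),\qquad n=T^{-1/3}e^{\nu}.
\]
Equations (\ref{bulk}) become
\begin{equation}\label{wave}
(T\beta_T)_T=T\beta_{XX},\qquad \nu_T=\tfrac T2\left(|\beta_T|^2+|\beta_X|^2\right),\qquad \nu_X=T\beta_T\cdot\beta_X .
\end{equation}
The bulk is $-X_c(T)\le X\le X_0(T)$. We place the origin between the branes initially, and on the visible brane if it is empty. Conditions (\ref{junc}) read
\begin{equation}\label{motion}
\frac{dX_b}{dT}=v_b=\frac{M_bn_b}{\sqrt{1+M_b^2n_b^2}},\qquad M_b\equiv3Th_b,\qquad v_b\beta_T\pm\beta_X=0 ,
\end{equation}
with the upper sign on the hidden brane. The branes recede from each other, and the radion is $R(T)=\int n\,dX$. Put $\tau=\ln T$. Along each brane, $dt=n_b\sqrt{1-v_b^2}\,dT$, and we find
\begin{gather}
H_b^2=h_b^2+\frac{e^{-2\nu_b}}{9a^4},\qquad v_b=\frac{h_b}{H_b},\label{fried}\\
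\frac{d\nu_b}{dT}=\frac T2(1-v_b^2)|\beta_T|^2,\qquad \Big|\frac{d\beta_b}{d\tau}\Big|^2=2(1-v_b^2)\frac{d\nu_b}{d\tau}.\label{shear}
\end{gather}
Hence $h_b$ and $H_b$ never increase. Since $\nu_T\ge|\nu_X|$, we also have
\begin{equation}\label{causal}
\nu(T_2,X_2)\ge\nu(T_1,X_1)\quad\text{whenever}\quad T_2-T_1\ge|X_2-X_1| .
\end{equation}
To see this, join the two points by a straight line, following a brane wherever the line leaves the bulk.

The solutions are global to the future. The variables $g_\pm=\beta_T\pm\beta_X$ obey
\begin{equation}\label{char}
(\partial_T\mp\partial_X)g_\pm=-\frac{g_++g_-}{2T},\qquad g_{\rm reflected}=\frac{1-v_b}{1+v_b}\,g_{\rm incident}.
\end{equation}
Local existence, uniqueness and continuous dependence follow by the usual iteration along characteristics \cite{LiYu}. Neither transport nor reflection can increase $\max(|g_+|,|g_-|)$. On bounded intervals of $T$, therefore, $\nu$ is bounded and $v_b$ stays away from $1$. Higher derivatives satisfy systems of the same type, linear at the top order, and remain bounded as well. The solution thus extends to $T=\infty$, and we may pose the data at constant $T$. Both proper times diverge, because $H_b$ is bounded.

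\section{Scalar field dark matter with a free radion.}

Following \cite{source}, write $(\dot\phi,m_\phi\phi)=\sqrt{2\rho_0}\,(\cos\theta,\sin\theta)$ and $s=m_\phi/H_0$, and let a prime denote $d/dN$ with $N=\ln a$. The normalized shear is $\Sigma_b^2=|\dot\beta_b|^2/6H_b^2=(1-v_b^2)\nu_b'$. With $\omega_b=p_b/\rho_b$, Eq.~(\ref{fried}) gives
\begin{equation}\label{eps}
\epsilon_b\equiv-\frac{H_b'}{H_b}=3(1+\omega_b)v_b^2+2(1-v_b^2)+\Sigma_b^2 .
\end{equation}
The exact equations on the hidden brane are then
\begin{equation}\label{system}
\theta'=3\cos\theta\sin\theta+s,\qquad s'=\epsilon_0s,\qquad v_0'=(\epsilon_0-6\cos^2\theta)v_0 .
\end{equation}
The system of \cite{source} is the limiting case $v_0=1$, $\Sigma_0=0$. In general $\Sigma_0$ must be found from the bulk, but its sign in (\ref{eps}) is enough to control the three epochs.

\emph{Kinetic epoch.} Toward the past, $\nu_b$ decreases and $\rho_0\le CT^{-2}$. While $T$ and $X_0+X_c$ stay away from zero, each ray suffers a bounded number of reflections, each with bounded amplification. The solution therefore extends backward until the branes meet or $a\to0$. In the second case $H_0\ge a^{-2}/C$, so $|\phi'|\le CH_0^{-1/2}\le Ca$ and $(a^3\dot\phi)'=O(a^5)$. Thus $\phi$ and $a^3\dot\phi$ have limits. We get $\omega_0\to1$ if the limit of $a^3\dot\phi$ is nonzero, and $\omega_0\to-1$ otherwise.

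\emph{Inflation.} The variable $q=\cot\theta$ obeys $q'=-3q-s(1+q^2)$. Suppose that $|q|\le1$ and $h_0=h_i\gg m_\phi$ at $N=0$. While $h_0\ge m_\phi$ we have $s\le m_\phi/h_0\le1$, so $|q|\le1$ persists and $|q|\le e^{-3N}+2m_\phi/3h_0$. Integrating $(h_0^2)'\ge-12q^2h_0^2$ gives
\[
H_0^2\ge h_0^2\ge e^{-4}h_i^2-11m_\phi^2N .
\]
The rate $H_0$ stays above a fixed fraction of $h_i$ for a number of $e$-folds of order $h_i^2/m_\phi^2$, whatever the waves do. On the visible brane, in contrast, (\ref{eps}) gives $\epsilon_c\ge2$ at all times.

\emph{Oscillations.} If $h_0$ had a positive limit, then $\int\cos^2\theta\,dt$ would be finite. As $\dot\theta$ is bounded, we would have $\cos\theta\to0$ and $\dot\theta\to m_\phi$, which is impossible. So $h_0\to0$ and $H_0\to0$. We now average over the oscillations, as is done in general relativity \cite{Rendall}. From $\dot M_0=-3H_0M_0\cos2\theta$ we obtain
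\[
\frac{d}{dt}\Big[\ln M_0+\frac{3H_0}{2m_\phi}\sin2\theta\Big]=\frac{3\dot H_0}{2m_\phi}\sin2\theta+\frac{9H_0^2}{4m_\phi}\sin4\theta .
\]
Since $H_0$ is monotone, $\ln M_0$ changes after a time $t_1$ by at most $3H_0(t_1)/m_\phi+(9/4m_\phi)\int H_0\,dN$. If $H_0(t_1)\le m_\phi/3$, this is at most $1+\frac34(N-N_1)$. Then (\ref{fried}) gives $H_0\le eH_0(t_1)(a_1/a)^2$. Inserting this bound in the integral yields
\begin{equation}\label{avg}
|\ln M_0(t)-\ln M_0(t_1)|\le7H_0(t_1)/m_\phi\qquad(t\ge t_1).
\end{equation}
The field therefore ends up as dust. Together with (\ref{vis}), this shows that on each non-empty brane
\begin{equation}\label{mass}
M_b=\mu_b\left[1+O(T^{-1/3})\right],\qquad 0<\mu_b<\infty .
\end{equation}

\section{Late-time attractors.}

We compare the branes at equal values of $a$, and define their \emph{anisotropy mismatch} $\Delta=\beta_0-\beta_c$. A constant $\beta$ on one brane can be removed by rescaling the $x_i$, but $\Delta$ is unchanged by such rescalings. The symbol $\simeq$ means that the ratio of the two sides tends to one.

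\begin{theorem}\label{main}
Consider any expanding solution with the hidden matter (\ref{KG}) and a visible brane that is empty or satisfies (\ref{vis}). It exists for infinite proper time on both branes, $\int_N^{N+1}\Sigma_b^2\,dN\to0$, and $D=\lim|\Delta|$ exists and is finite. Exactly one of the following holds.
\begin{itemize}
\item[I.] $D=0$. Then $\beta$ tends uniformly to a constant, $a$ and $R$ grow like $t^{1/2}$, and
\[
H_0^2\simeq H_c^2\simeq\frac{\kf}{12R}\,(\rho_0+\rho_c).
\]
\item[II.] $D\ge\pi\sqrt{2/3}$. Then on each brane $a$ grows like $t^{1/3}$ and $H_b\simeq\kf\rho_b/6$.
\end{itemize}
The data leading to I form an open set. It contains all isotropic data, and all data if the visible brane is empty. If that brane is not empty, the data leading to II contain a non-empty open set, and the values of $D$ are dense in $[\pi\sqrt{2/3},\infty)$.
\end{theorem}

\begin{table}[ht]
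\centering
\caption{The two end states. The function $\mathcal L$ is defined in Eq.~(\ref{L}).}
\smallskip
\begin{tabular}{|c|c|c|c|c|}
\hline
State & $\lim\,(v_0,v_c)$ & $D$ & $\lim\mathcal L$ & Scale factor\\
\hline
I & $(0,0)$ & $0$ & $0$ & $t^{1/2}$\\
II & $(1,1)$ & $\ge\pi\sqrt{2/3}$ & $D^2/2\pi+\pi/3$ & $t^{1/3}$\\
\hline
\end{tabular}
\end{table}

The rest of this section proves the theorem. An empty visible brane has $X_c=v_c=\mu_c=0$, and is omitted from the sums and estimates that concern brane motion.

\subsection*{Motion of the branes.}

Let $\tilde v_b$ be the velocity (\ref{motion}) with $M_b$ replaced by $\mu_b$. Then
\begin{equation}\label{vt}
\frac{d\tilde v_b}{d\tau}=\tilde v_b(1-\tilde v_b^2)\Big(\frac{d\nu_b}{d\tau}-\frac13\Big),\qquad |v_b-\tilde v_b|\le CT^{-1/3}\tilde v_b(1-\tilde v_b^2).
\end{equation}
Put $u_b=T-X_b$. Since $T^{1/3}n_b$ does not decrease and $M_b$ is bounded above and below, $1-v_b(T)\le C[1-v_b(T_1)]$ for $T/2\le T_1\le T$. Integrating over $T_1$ gives
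\begin{equation}\label{slow}
T\,[1-v_b(T)]\le C\,[u_b(T)-u_b(T/2)] .
\end{equation}

We claim that $u_b\to\infty$. Suppose, say, that $u_0$ is bounded, so that $1-v_0=O(1/T)$. At late times the part of the bulk with $T-X\le\sup u_0$ is a strip of bounded width that avoids the visible brane. The functions $f_\pm=\sqrt T g_\pm$ obey $(\partial_T\mp\partial_X)f_\pm=-f_\mp/2T$. Let $f_*(T)$ be the supremum of $|f_-|$ in the strip up to time $T$. Tracing left-moving rays back to the hidden brane gives $|f_+|\le Cf_*/T$. Right-moving rays then give $f_*\le C+C\int f_*T^{-2}dT$, so $f_*$ is bounded. By (\ref{shear}), $d\nu_0/dT\le C(1-v_0)=C\,du_0/dT$. Hence $\nu_0$ is bounded and $v_0\to0$, a contradiction.

At late times the bulk thus lies inside the cone $|X|<T$, where we define
\[
\xi=X/T=\sin\alpha,\qquad\gamma=1/\cos\alpha .
\]
Likewise let $\xi_b=X_b/T=\sin\alpha_b$ and $\gamma_b=1/\cos\alpha_b$, so that the bulk is $-\alpha_c\le\alpha\le\alpha_0$. By (\ref{slow}),
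\begin{equation}\label{gam}
\gamma_b^2\,(1-\tilde v_b^2)\le C .
\end{equation}
In the coordinates $(\tau,\alpha)$, Eqs.~(\ref{wave}) become
\begin{equation}\label{sim}
\beta_{\tau\tau}-2\tan\alpha\,\beta_{\tau\alpha}-\beta_{\alpha\alpha}=0,\quad
\nu_\tau=\tfrac12\left(|\beta_\tau|^2+|\beta_\alpha|^2\right),\quad
\nu_\alpha=\beta_\alpha\cdot(\beta_\tau-\tan\alpha\,\beta_\alpha).
\end{equation}
The stationary solutions $\beta=K\alpha$, with $K$ a constant vector, are cosmological analogues of the self-similar Einstein--Rosen waves \cite{HNN}.

\subsection*{A Lyapunov function.}

We use the multiplier $\gamma(\partial_T+\xi\partial_X)$, which is familiar from wave maps \cite{ST}. Equations (\ref{wave}) imply $\nu_{TT}-\nu_{XX}=\frac12(|\beta_X|^2-|\beta_T|^2)$, and hence
\[
\partial_T[\gamma(\nu_T+\xi\nu_X)]-\partial_X[\gamma(\nu_X+\xi\nu_T)]=-\gamma^3|\beta_T+\xi\beta_X|^2 .
\]
On the hidden brane, $\nu_T+v_0\nu_X=d\nu_0/dT$ and $\nu_X+v_0\nu_T=-v_0\,d\nu_0/dT$. The mirror relations hold on the visible brane. The energy $\mathcal E=\int\nu_\tau\,d\alpha$ therefore satisfies
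\begin{equation}\label{dE}
\frac{d\mathcal E}{d\tau}=-\int\gamma^2|\beta_\tau|^2d\alpha-\sum_b\gamma_b(v_b-\xi_b)\frac{d\nu_b}{d\tau}.
\end{equation}
The boundary terms have no sign. We cancel them by adding functions of the positions and velocities of the branes. Define
\begin{gather}
\mathcal L=\mathcal E+\sum_b\Big(\frac{\alpha_b}{3}+B_b\Big),\label{L}\\
B_b=\gamma_b\int_{\xi_b}^{\tilde v_b}\frac{y-\xi_b}{y(1-y^2)}\,dy,\qquad
J_b=\gamma_b^3\int_{\xi_b}^{\tilde v_b}\frac{1-\xi_by}{y(1-y^2)}\,dy=-\frac{\partial B_b}{\partial\xi_b}.\nonumber
\end{gather}
Since $1-\xi_by\ge1-y$ and $1-\xi_by\ge1/2\gamma_b^2$, we have
\begin{equation}\label{BJ}
J_b(\tilde v_b-\xi_b)\ge\tfrac12\gamma_b^3(\tilde v_b-\xi_b)^2,\qquad 0\le B_b\le2J_b(\tilde v_b-\xi_b).
\end{equation}
Combining (\ref{vt}), (\ref{dE}) and $d\xi_b/d\tau=v_b-\xi_b$ gives the exact identity
\begin{equation}\label{dL}
\frac{d\mathcal L}{d\tau}=-\int\gamma^2|\beta_\tau|^2d\alpha-\sum_bJ_b(\tilde v_b-\xi_b)
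+\sum_b(\tilde v_b-v_b)\Big[J_b+\gamma_b\Big(\frac{d\nu_b}{d\tau}-\frac13\Big)\Big].
\end{equation}
For exact dust the last sum vanishes. In general we estimate its two parts as follows, dropping the index $b$.

If $|\tilde v-\xi|\ge2|v-\tilde v|$, then $|J(\tilde v-v)|\le\frac12J(\tilde v-\xi)$. Otherwise, for large $T$, (\ref{vt}) shows that $y$ is comparable to $\tilde v$, and $1-y$ to $1-\tilde v$, throughout the interval of integration. Then $|J|\le C\gamma^3T^{-1/3}(1-\tilde v^2)$, and (\ref{gam}) gives $|J(\tilde v-v)|\le CT^{-2/3}$.

By (\ref{vt}) and (\ref{gam}), the other part is at most $CT^{-1/3}|d\arcsin\tilde v/d\tau|$. The function $\arcsin\tilde v$ is bounded and its derivative is at least $-1/3$. Its variation on unit intervals is therefore uniformly bounded. We conclude that
\begin{equation}\label{mono}
\frac{d\mathcal L}{d\tau}\le-\int\gamma^2|\beta_\tau|^2d\alpha-\frac12\sum_bJ_b(\tilde v_b-\xi_b)+\eta(\tau),\qquad\int_\tau^\infty|\eta|\,d\tau\le Ce^{-\tau/3}.
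\end{equation}

As $\mathcal L\ge\mathcal E\ge0$, it follows that $\mathcal L$ converges and $\mathcal E$ is bounded. Moreover, $\int\gamma^2|\beta_\tau|^2d\alpha$, $B_b$ and $\gamma_b^3(\tilde v_b-\xi_b)^2$ are integrable in $\tau$. In particular $d\alpha_b/d\tau=\gamma_b(v_b-\xi_b)$ is square integrable, so $\alpha_b$ varies by $o(1)$ on intervals of fixed length. Finally, $\tilde v_b-\xi_b$ is square integrable and its derivative is bounded below. Hence
\begin{equation}\label{lock}
\tilde v_b-\xi_b\to0,\qquad v_b-\xi_b\to0 .
\end{equation}

\subsection*{The possible limits.}

Take $\tau_k\to\infty$ with $\alpha_b(\tau_k)\to A_b$ and $A_0+A_c>0$. Consider the translates $\beta(\tau_k+\tau,\alpha)$ on the strip $\mathbb R\times(-A_c,A_0)$. After subtracting constants they are bounded in $H^1_{\rm loc}$, and their $\tau$-derivatives tend to zero in $L^2_{\rm loc}$. By (\ref{sim}),
\[
\beta_{\tau\tau}+\beta_{\alpha\alpha}=2\beta_{\tau\tau}-2\tan\alpha\,\beta_{\tau\alpha}\to0\quad\text{in }H^{-1}_{\rm loc}.
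\]
Rellich's theorem and the interior estimate for the Laplacian give a subsequence that converges strongly in $H^1_{\rm loc}$. Its limit is harmonic and independent of $\tau$, so it equals $K\alpha$ plus a constant.

The wave equation and the boundary conditions on $\beta$ imply
\[
\iint e^\tau\left[(\cos\alpha\,\beta_\tau-\sin\alpha\,\beta_\alpha)\zeta_\tau-(\sin\alpha\,\beta_\tau+\cos\alpha\,\beta_\alpha)\zeta_\alpha\right]d\alpha\,d\tau=0
\]
for every smooth $\zeta$ with compact support in $\tau$, even if $\zeta$ does not vanish on the branes. Thin layers near the branes contribute little, because $\mathcal E$ is bounded. In the limit we obtain $K\iint e^\tau\partial_\alpha(\zeta\cos\alpha)\,d\alpha\,d\tau=0$, that is,
\begin{equation}\label{neu}
K\cos A_0=K\cos A_c=0 .
\end{equation}

Suppose that $0<A_b<\pi/2$ for some $b$. Then $K=0$, and by (\ref{sim}) the translates of $\nu$, minus constants, tend to zero in $L^1_{\rm loc}$. Each point of the line $|\alpha|=A_b$ lies strictly inside the cone. It thus has open subsets of the strip in both its timelike past and its timelike future. Averaging (\ref{causal}) over these subsets gives $\nu_b(\tau_k+1)-\nu_b(\tau_k)\to0$. So $n_b(\tau_k+1)/n_b(\tau_k)\to e^{-1/3}$. But (\ref{lock}) gives $\mu_bn_b\to\tan A_b$ at both times, a contradiction. By continuity, each $\alpha_b$ converges, and its limit $A_b$ is $0$ or $\pi/2$.

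Suppose now that $A_b=\pi/2$ for some $b$. Then $v_b\to1$, so $\nu_b-\tau/3\to\infty$. Let $\bar\nu(\tau)$ be the mean of $\nu$ over a fixed compact interval inside $(-A_c,A_0)$. By (\ref{causal}), $\bar\nu(\tau+C)\ge\nu_b(\tau)$, and therefore $\limsup\,[\bar\nu(\tau+1)-\bar\nu(\tau)]\ge1/3$. Choose $\tau_k$ realizing this upper limit. By (\ref{sim}) the increments tend to $|K|^2/2$, so
\begin{equation}\label{thr}
|K|^2\ge2/3 .
\end{equation}
Equation (\ref{neu}) then forces $A_0=A_c=\pi/2$. Thus either both velocities tend to $0$, or both tend to $1$. Only the first case can occur if the visible brane is empty, or if $\beta$ is constant.

\subsection*{Fast branes: state II.}

Let $v_0,v_c\to1$. By (\ref{fried}), $H_b\simeq h_b$, and so $T\simeq\mu_bt$. From (\ref{vt}) we have $(1-\tilde v_b^2)\,d\nu_b=d\ln\tilde v_b+\frac13(1-\tilde v_b^2)\,d\tau$. Hence (\ref{shear}) gives
\begin{equation}\label{iso}
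\int_\tau^{\tau+1}|d\beta_b/d\tau|^2\,d\tau\to0 ,
\end{equation}
which is the claim on the shear. The mismatch $\Delta=\int\beta_\alpha\,d\alpha$ is bounded, and by (\ref{iso}) it varies by $o(1)$ on unit intervals. Thus $\Delta(\tau_k)\to\pi K$ along the subsequences above.

To prove that $|\Delta|$ converges, write $\beta=\ell+w$, where $\ell$ is affine in $\alpha$ and $w$ vanishes on both branes. By (\ref{iso}) and the bound on $d\alpha_b/d\tau$, the function $w$ is uniformly bounded in $H^1$ on $\tau$-intervals of fixed length. Multiply the wave equation by $\zeta(\tau)w$, where $\zeta\ge0$ is a translate of a fixed cutoff. Since $\int w_\alpha\cdot\ell_\alpha\,d\alpha=0$, integration by parts gives
\[
\iint\zeta|w_\alpha|^2=\iint\left[(\zeta w)_\tau-2\zeta(w\tan\alpha)_\alpha\right]\cdot\beta_\tau .
\]
Here $|(w\tan\alpha)_\alpha|\le\gamma(\gamma|w|+|w_\alpha|)$. The weight $\gamma$ is at most $\pi/2$ times the inverse distance in $\alpha$ to the nearer brane, so Hardy's inequality gives $\|\gamma w\|_{L^2}\le C\|w_\alpha\|_{L^2}$. The right side is thus bounded by $C$ times the $L^2$ norm of $\gamma\beta_\tau$ on the support of $\zeta$, which tends to zero.

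It follows that $\mathcal E-|\Delta|^2/2\pi$ tends to zero in the mean over unit intervals. As $\mathcal L$ converges and $B_b$ is integrable, $|\Delta|$ has a limit $D$. With (\ref{thr}) we obtain
\begin{equation}\label{gap}
D\ge\pi\sqrt{2/3},\qquad\lim\mathcal L=\frac{D^2}{2\pi}+\frac\pi3\ge\frac{2\pi}3 .
\end{equation}

\subsection*{Slow branes: state I.}

Let $v_0,v_c\to0$, so that $L\equiv X_0+X_c=o(T)$. We use a corrected energy, as in the theory of Gowdy space-times \cite{Ringstrom}, with an extra term for the receding boundaries. Let $\bar\beta$ be the mean of $\beta$ over $X$, and put
\[
E=\int\nu_T\,dX,\quad P=\int X\nu_X\,dX,\quad Y=\int(\beta-\bar\beta)\cdot\beta_T\,dX,\quad S=T\int\beta_T\,dX .
\]
The vector $S$ is constant. With $Q=\frac12\int(|\beta_X|^2-|\beta_T|^2)\,dX$, Eqs.~(\ref{wave}) and (\ref{motion}) give
\begin{align*}
\frac{dE}{dT}&=Q-\sum_bv_b\frac{d\nu_b}{dT}, & \frac{dP}{dT}&=-E+\sum_bX_b\frac{d\nu_b}{dT},\\
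\frac{d(TY)}{dT}&=-2TQ-S\cdot\frac{d\bar\beta}{dT}, & \frac{d\bar\beta}{dT}&=\frac{S}{TL}+\sum_b\frac{v_b}{L}(\beta_b-\bar\beta).
\end{align*}
By the Cauchy--Schwarz inequality, $|\beta-\bar\beta|^2\le2LE/T$ and $|Y|+|P|/T\le2LE/T=o(E)$. Completing a square in $S$ gives $-S\cdot d\bar\beta/dT\le\frac12(v_0+v_c)^2E$. Hence $F=E+Y/2+P/2T$ satisfies $F=[1+o(1)]E$ and
\[
\frac{dF}{dT}\le-\Big[\frac12-o(1)\Big]\frac ET-\sum_b\Big(v_b-\frac{\xi_b}2\Big)\frac{d\nu_b}{dT}.
\]
Now $v_b\simeq\mu_bn_b$, and $T^{1/3}n_b$ does not decrease. Integrating (\ref{motion}) gives $\xi_b\le[\frac32+o(1)]v_b$. Thus $v_b-\xi_b/2\ge v_b/5\ge T^{-1/3}/C$ at late times, and
\[
\frac{d}{dT}\left(T^{2/5}F\right)\le-\frac{T^{1/15}}{C}\,\frac{d\nu_0}{dT}.
\]
So $E=O(T^{-2/5})$ and $\nu_0$ has a finite limit. By (\ref{causal}), $\nu$ tends to this limit uniformly across the bulk. In particular $\int\Sigma_b^2\,dN<\infty$ on both branes.

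The lapse is now asymptotic to a constant times $T^{-1/3}$, and (\ref{motion}) and (\ref{fried}) give
\[
t\simeq\tfrac32nT,\qquad H_b\simeq\frac1{3nT}\simeq\frac1{2t},\qquad L\simeq(\mu_0+\mu_c)\,t,\qquad R\simeq nL .
\]
Therefore $a$ and $R$ grow like $t^{1/2}$, and $H_b^2R\simeq(\mu_0+\mu_c)/6T\simeq\kf(\rho_0+\rho_c)/12$. These are the power laws of Nariai's dust solution \cite{Nariai} in Brans--Dicke theory with zero coupling parameter. The bounds above also give $|\beta-\bar\beta|=O(T^{-1/5})$ and $|d\bar\beta/dT|=O(T^{-6/5})$. Thus $\beta$ tends uniformly to a constant, and $D=0$.

In this state $\mathcal E\to0$ and $\alpha_b\to0$, so $\lim\mathcal L=0$. The constant in (\ref{mono}) depends only on the bounds in (\ref{mass}) and on a time after which $u_b>0$. By (\ref{avg}) these are uniform for nearby data, and $\mu_0$ depends continuously on the data. Applying (\ref{mono}) from a sufficiently late time shows that $\lim\mathcal L<2\pi/3$ for all nearby data. By (\ref{gap}), these data also lead to state I.

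\subsection*{Existence of state II and sharpness of the threshold.}

Let the visible brane be non-empty. At $T=1$ take $X_0=X_c=1/2$, any $(\phi,\dot\phi)\ne(0,0)$, and any wave data with $|\Delta(1)|>\pi\sqrt{2/3}$ and $\beta_T=\beta_X=0$ near the branes. The constraint fixes $\nu$ up to an additive constant, so its initial minimum $\nu_*$ is free. We show that state II is reached when $\nu_*$ is large.

As $\nu_*\to\infty$, (\ref{fried}) shows that $\phi$ converges on bounded intervals of $N$ to the solution with $H_0=h_0$. That solution eventually has $H_0<m_\phi/3$. By (\ref{avg}), $M_0$ is then bounded above and below for all $T$, uniformly in large $\nu_*$. The constants below, including the one in (\ref{slow}), are therefore independent of $\nu_*$.

Choose $\lambda$ with $1/3<\lambda<|\Delta(1)|^2/2\pi^2$, and work on the largest initial interval on which $|\Delta|^2\ge2\pi^2\lambda$. Extend $\beta$ and $\nu$ to $|\alpha|<\pi/2$ by their values on the adjacent brane. Then $\nu_\tau\ge|\beta_\alpha|^2/2$ almost everywhere, and
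\[
\frac{d}{d\tau}\,\frac1\pi\int_{-\pi/2}^{\pi/2}\nu\,d\alpha\ge\frac{|\Delta|^2}{2\pi^2}\ge\lambda .
\]
Hence $\max_X\nu\ge\nu_*+\lambda\ln T$. The whole slice at time $u_b(T)/2$ lies in the causal past of the brane at time $T$. By (\ref{causal}),
\[
\nu_b\ge\nu_*+\lambda\ln(u_b/2),
\]
and this also holds, trivially, when $u_b<2$. It follows that
\[
\frac{du_b}{dT}=1-v_b\le\frac1{M_b^2n_b^2}\le Ce^{-2\nu_*}\,T^{2/3}u_b^{-2\lambda}.
\]
Define $\sigma$ by $1-2\sigma=5/(3+6\lambda)$. It is positive precisely because $\lambda>1/3$. Integration gives $u_b-\frac12\le\delta T^{1-2\sigma}$, where $\delta$ denotes constants that tend to zero as $\nu_*\to\infty$. Using (\ref{slow}) for $T\ge2$, and $\nu_b\ge\nu_*$ for $T\le2$, we obtain
\begin{equation}\label{fast}
1-v_b\le\delta T^{-2\sigma},\qquad 1/n_b\le\delta T^{-\sigma}.
\end{equation}
By (\ref{shear}) and the inequality $\sqrt{2x}\le\frac12+x$,
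\[
\int\Big|\frac{d\beta_b}{d\tau}\Big|\,d\tau\le C\int\frac1{n_b}\Big(1+\frac{d\ln n_b}{d\tau}\Big)d\tau\le C\delta\Big(1+\frac1\sigma\Big).
\]
For large $\nu_*$ the mismatch thus stays so close to $\Delta(1)$ that the interval cannot end. Hence (\ref{fast}) holds forever, the solution tends to state II, and $D$ is as close to $|\Delta(1)|$ as we wish. These estimates remain valid under small changes of the data. This completes the proof of Theorem~\ref{main}.

\section{Conclusions}

We have determined the future of every expanding, diagonal Bianchi I two-brane solution with SFDM on the hidden brane and the visible matter specified above. The radion and the bulk waves were treated exactly. Our results are the following.

\begin{itemize}
\item There are exactly two end states, and each attracts an open set of data when the visible brane contains dust. The limiting anisotropy mismatch is either zero or at least $\pi\sqrt{2/3}$, and this bound cannot be improved.

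\item The isotropic solutions, and all nearby ones in this class, tend to state I. There the hidden field enters the asymptotic Friedmann law of the visible brane in the same way as visible dust, with a gravitational coupling proportional to $1/R$.

\item The law $H=\kf\rho/6$ of \cite{source} does not require negative energy. By (\ref{fast}), a sufficiently large mismatch can sustain it on each brane forever, to any prescribed accuracy and for any initial state of the scalar field.

\item Inflation on the hidden brane and the final dust-like oscillations persist in the presence of arbitrary waves. The visible brane, with ordinary matter, always decelerates.
\end{itemize}

We have not treated brane tensions, a bulk cosmological constant, off-diagonal waves or inhomogeneities along the branes. Neither end state is by itself a model of the present universe. We also leave open whether some solution attains $D=\pi\sqrt{2/3}$ exactly.

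\end{document}
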